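\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Non-embeddability of the slit carpet]{A short proof of the
non-existence of bi-Lipschitz embeddings for the slit carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David and Eriksson-Bique showed that Merenkov's slit carpet cannot be
bi-Lipschitz embedded in a uniformly convex Banach space. We give a short
proof that uses only a telescoping sum, continuity, and the definition of
uniform convexity. A few more lines recover the known extension to targets
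with the Radon--Nikod\'ym property.
\end{abstract}

\maketitle

\section{Introduction}

The eighth problem on the 1997 list of Heinonen and Semmes \cite{HS} asks
whether a space that can be folded into Euclidean space, in a controlled
way, can also be embedded there.

\begin{question}[\cite{HS}, Question 8]\label{q:HS}
\textit{Must an Ahlfors regular metric space with a regular map into a
Euclidean space have a bi-Lipschitz embedding into some Euclidean space?}
\end{question}

The answer is ``no'', and the slit carpet $\M$ is a counterexample. This
space is obtained by cutting every dyadic subsquare of $[0,1]^2$ along the
middle half of its vertical midline, and measuring distance along paths that
do not cross the cuts. Merenkov \cite{Me} showed that $\M$ is Ahlfors regular
and that its projection to the square is a regular map. (We will not need
either notion.) David and Eriksson-Bique then settled Question \ref{q:HS}
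with the following result.

\begin{theorem}[\cite{DEB}, Theorem 1.2]\label{main-theorem}
If $B$ is a uniformly convex Banach space, then no map $f\colon\M\to B$ is
bi-Lipschitz.
\end{theorem}

The purpose of this note is to give a simpler proof. Let $S$ be the supremum
of the factors by which $f$ stretches the distance between the two ends of
the vertical midline of a dyadic square. A vertical segment that crosses a
dyadic square at an interior dyadic abscissa is exactly a stack of midlines,
so it too is stretched by at most $S$. By continuity, so are the vertical
sides of all dyadic squares. Now the two ends of a midline and the two
midpoints of its slit form a ``diamond'' whose four edges are such sides.
Uniform convexity shortens the diagonal of every one of these diamonds by the
same factor $1-\delta$. Hence $S\leq(1-\delta)S$, which is absurd.

The idea of playing maximal vertical stretching against the two sides of a
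slit belongs to \cite{DEB}, where it is traced to Burago--Kleiner \cite{BK}
and Laakso \cite{Laakso}. The proof in \cite{DEB} selects a nearly extremal
pair, joins it by a discrete path with half of its vertical length on slits,
balances error terms to find a nearly extremal slit, and applies a stability
lemma for approximate midpoints. None of these steps is needed here. Midlines,
and the subdivision of a vertical segment into them, were used by
Eriksson-Bique and Joutsenlahti \cite[Section 4]{EBJ} to bound the Euclidean
distortion of the finite stages of $\M$, by an iteration over scales with an
estimate for the cost of each horizontal shift. The shortening of the diagonal
of a diamond is the mechanism used for graphs by Laakso \cite{Laakso}, Lang
and Plaut \cite{LP}, and, in uniformly convex targets, Johnson and Schechtman
\cite{JS}. Our contribution is to combine these ideas through an exact
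convexity statement, Lemma \ref{lem:stack}, which treats all squares at once
and leaves no error terms.

We end the introduction with two remarks.

\begin{remark}\label{rem:other}
There are also proofs by differentiation. For Euclidean targets, one is given
in \cite{DEB2}, using Alberti representations and tangent spaces. In
\cite[Theorem 1.4]{EBJ}, Lebesgue differentiation of the vertical derivative
is used to exclude all targets with the Radon--Nikod\'ym property (RNP), such
as $\ell^1$, for $\M$ and for a wider class of slit carpets. Our lemmas give
this extension for $\M$ itself; see Theorem \ref{thm:rnp}. Some assumption on
the target is necessary, since $\M$ does embed in $L^1$
\cite[Theorem 1.2]{EBJ}.
\end{remark}

\begin{remark}
The proof uses the upper Lipschitz bound only for the two ends of each
midline, and the lower bound only for the two midpoints of each slit. Beyond
this, $f$ need only be continuous.
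\end{remark}

\section{Notation and constructions}\label{sec:notation}

\subsection{Banach spaces and bi-Lipschitz mappings}
We regard all Banach spaces as real. A map $f$ from a metric space $(X,d)$ to
a Banach space $B$ is \textit{bi-Lipschitz} if, after multiplying $f$ by a
positive constant, there is an $L<\infty$ with
\begin{equation}\label{eq:bilip}
d(z,z')\leq\|f(z)-f(z')\|\leq L\,d(z,z')\quad\text{for all }z,z'\in X.
\end{equation}
The space $B$ is \textit{uniformly convex} if to each $\epsilon\in(0,2]$ there
corresponds a $\delta>0$ such that
\begin{equation}\label{eq:uc}
\|u\|,\|w\|\leq1\ \text{ and }\ \|u-w\|\geq\epsilon
\quad\Longrightarrow\quad
\Big\|\frac{u+w}{2}\Big\|\leq1-\delta.
\end{equation}
It is standard that one may equivalently require this only for unit vectors,
as is done in \cite{DEB}.\footnote{Suppose $\delta_0$ works for unit vectors
and $\epsilon/2$, and put $\delta=\min\{\epsilon/8,\delta_0/3\}$. If $u,w$
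violated \eqref{eq:uc}, both would have norm greater than $1-2\delta$.
Normalizing would move each by less than $2\delta$, giving unit vectors at
distance at least $\epsilon/2$ whose midpoint has norm greater than
$1-3\delta\geq1-\delta_0$.}

\subsection{Construction of the slit carpet}
The definition is that of \cite[Section 2]{Me} and \cite[Section 2]{DEB}. A
\textit{dyadic square of level $n\geq0$} is a square
$Q=[x_0,x_1]\times[y_0,y_1]\subseteq[0,1]^2$ with side length $\ell(Q)=2^{-n}$
and corners in $2^{-n}\Z^2$. We write $(x_Q,y_Q)$ for its center, and
$$p_Q=(x_Q,y_0),\qquad q_Q=(x_Q,y_1)$$
for the ends of its vertical midline. The \textit{slit} of $Q$, also said to
have level $n$, is the closed vertical segment of length $\ell(Q)/2$ centered
at $(x_Q,y_Q)$.

Let $M_k$ be $[0,1]^2$ with all slits of level less than $k$ removed, let $d_k$
be its path metric, and let $\M_k$ be its completion. The inclusions
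$M_{k+1}\subseteq M_k$ extend to $1$-Lipschitz maps $\M_{k+1}\to\M_k$. The
\textit{slit carpet} $\M$ is the inverse limit of this system, with the
complete metric $d=\lim_k d_k=\sup_k d_k$. A point of $[0,1]^2$ that lies on no
slit belongs to every $M_k$, and we regard it as a point of $\M$.

We need only the following immediate consequences of the definition.

\begin{lemma}\label{lem:geom}
Let $Q=[x_0,x_1]\times[y_0,y_1]$ be a dyadic square of level $n$.
\begin{enumerate}
\item\label{g1} The open edges $(x_0,x_1)\times\{y_0\}$ and
$(x_0,x_1)\times\{y_1\}$ meet no slit, and on each of them $d$ is the
Euclidean distance.
\item\label{g2} $d(p_Q,q_Q)\leq\ell(Q)$.
\item\label{g3} The limits $m_Q^\pm=\lim_{t\downarrow0}(x_Q\pm t,y_Q)$ exist in
$\M$, and $d(m_Q^+,m_Q^-)\geq\ell(Q)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A slit of level less than $n$ has its abscissa in $2^{-n}\Z$, and any other
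slit lies in the interior of a square of level $n$. This gives \eqref{g1}. For
\eqref{g2}, travel from $p_Q$ to $q_Q$ by way of a vertical line with
non-dyadic abscissa, arbitrarily close to $x_Q$. The limits in \eqref{g3} exist
by \eqref{g1}, applied to the two lower quarters of $Q$. Finally, a path in
$M_{n+1}$ from $(x_Q-t,y_Q)$ to $(x_Q+t,y_Q)$ meets the line $x=x_Q$ outside the
slit of $Q$, so it has length at least $2\cdot\ell(Q)/4$.
\end{proof}

\section{Proof of Theorem \ref{main-theorem}}

Throughout this section, $B$ is a Banach space and $f\colon\M\to B$ satisfies
\eqref{eq:bilip}. For a dyadic square $Q=[x_0,x_1]\times[y_0,y_1]$ and
$x\in(x_0,x_1)$, define the \textit{slope}
$$v_Q(x)=\frac{f(x,y_1)-f(x,y_0)}{\ell(Q)}\in B.$$
By Lemma \ref{lem:geom} \eqref{g1}, this is well defined and continuous in $x$.
We call $c_Q=v_Q(x_Q)$ the \textit{central slope} of $Q$. Since $f$ is
injective, Lemma \ref{lem:geom} \eqref{g2} gives $0<\|c_Q\|\leq L$.

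The first lemma says that the central slopes control all the others.

\begin{lemma}\label{lem:stack}
A closed convex set $K\subseteq B$ that contains every central slope contains
every slope.
\end{lemma}

\begin{proof}
Let $Q$ have level $n$. By continuity, it is enough to show that $v_Q(x)\in K$
when $x\in(x_0,x_1)$ is a dyadic rational. Such an $x$ is an odd multiple of
$2^{-k-1}$ for some $k\geq n$. The segment $\{x\}\times[y_0,y_1]$ therefore
consists of the midlines of $N=2^{k-n}$ squares $Q_1,\dots,Q_N$ of level $k$,
stacked one on another. Telescoping gives
$v_Q(x)=\frac1N(c_{Q_1}+\dots+c_{Q_N})\in K$.
\end{proof}

The second lemma records the two ways around a slit.

\begin{lemma}\label{lem:diamond}
Let $K$ be as in Lemma \ref{lem:stack}. For each dyadic square $Q$ there are
$u^\pm,w^\pm\in K$ with
$$c_Q=\frac{u^++w^+}{2}=\frac{u^-+w^-}{2}
\qquad\text{and}\qquad
\|u^+-u^-\|=\|w^+-w^-\|\geq1.$$
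\end{lemma}

\begin{proof}
Put
$$u^\pm=\frac{f(m_Q^\pm)-f(p_Q)}{\ell(Q)/2},\qquad
w^\pm=\frac{f(q_Q)-f(m_Q^\pm)}{\ell(Q)/2}.$$
These are the limits, as $x\to x_Q$, of the slopes $v_R(x)$ of the four quarters
$R$ of $Q$, so they lie in $K$ by Lemma \ref{lem:stack}. Clearly
$u^\pm+w^\pm=2c_Q$. Moreover,
$$u^+-u^-=w^--w^+=\frac{f(m_Q^+)-f(m_Q^-)}{\ell(Q)/2},$$
which has norm at least $1$ by \eqref{eq:bilip} and Lemma \ref{lem:geom}
\eqref{g3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Suppose that $B$ is uniformly convex. Let $S=\sup_Q\|c_Q\|\in(0,L]$, and let $K$
be the closed ball of radius $S$ about $0$. Take $\delta>0$ from \eqref{eq:uc}
for $\epsilon=1/L$. For any $Q$, the pairs $(u^+/S,u^-/S)$ and $(w^+/S,w^-/S)$
given by Lemma \ref{lem:diamond} satisfy the hypotheses of \eqref{eq:uc}. Hence
$$\|c_Q\|\leq\frac12\Big\|\frac{u^++u^-}{2}\Big\|
+\frac12\Big\|\frac{w^++w^-}{2}\Big\|\leq(1-\delta)S.$$
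Taking the supremum over $Q$ gives $S\leq(1-\delta)S$, a contradiction.
\end{proof}

This completes the proof of the main theorem. For the extension in Remark
\ref{rem:other}, we recall the classical description of the RNP by dentability
\cite[Chapter 5]{BL}. A Banach space $B$ has the RNP if and only if every
nonempty, bounded, closed, convex set $K\subseteq B$ has nonempty \textit{slices}
$\{v\in K:\varphi(v)>\alpha\}$, with $\varphi\in B^*$ and $\alpha\in\R$, of
arbitrarily small diameter. The use of difference quotients along diamonds to
contradict the RNP follows Ostrovskii \cite{Os}.

\begin{theorem}[Eriksson-Bique and Joutsenlahti \cite{EBJ}]\label{thm:rnp}
If $B$ has the RNP, then no map $f\colon\M\to B$ is bi-Lipschitz.
\end{theorem}

\begin{proof}
Suppose that $f$ satisfies \eqref{eq:bilip}. Let $K$ be the closed convex hull of
the central slopes, which is bounded, and let $H=\{v\in K:\varphi(v)>\alpha\}$ be
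a nonempty slice of diameter less than $1/2$. Some $c_Q$ lies in $H$, since
otherwise $\varphi\leq\alpha$ on $K$. Apply Lemma \ref{lem:diamond} to this $Q$.
As $c_Q$ is the midpoint of $u^+$ and $w^+$, one of these two vectors lies in $H$.
They are equally far from $c_Q$, so $\|u^+-c_Q\|<1/2$. In the same way
$\|u^--c_Q\|<1/2$, contradicting $\|u^+-u^-\|\geq1$.
\end{proof}

\end{document}
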